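# Optimal quantization for distribution synthesis: a short proof by random rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böcherer and Geiger proved that two greedy algorithms find the best $M$-type approximations of a finite or countable distribution, in variational distance and in informational divergence. They also proved error bounds, convergence, and sublinear growth of the support. We derive all of these results from one elementary fact: a greedy allocation costs no more than the expected cost of randomly rounding any real allocation. The proof needs no exchange argument, no bound on likelihood ratios and no reverse Pinsker inequality. It also gives a stronger divergence bound, with a sharp universal constant.

## 1. The theorem

Let $t_1\ge t_2\ge\cdots>0$ be a probability distribution on $n\le\infty$ points, and put $T_k=\sum_{i>k}t_i$. Fix an integer $M\ge1$. An *allocation* is a vector $c$ of nonnegative integers with sum $M$. The distribution $p=c/M$ is then called *$M$-type*. We measure its error by

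$$
\|p-t\|_1=\sum_i|p_i-t_i|
\qquad\text{or}\qquad
D(p\|t)=\sum_i p_i\log\frac{p_i}{t_i}.
$$

Logarithms are natural, $0\log0=0$, and $u^+=\max\{u,0\}$. We may ignore points outside the support of $t$, since moving mass from them to index $1$ increases neither error.

The two algorithms of [1] add one unit at a time until $\sum_i c_i=M$. Ties go to the smallest index.

- **Algorithm 1** starts from $c_i=\lfloor Mt_i\rfloor$ and adds each unit where the *deficit* $Mt_i-c_i$ is largest. Its output is $p^{\rm v}=c/M$.
- **Algorithm 2** starts from $c=0$ and adds each unit where $c_i\log(c_i/t_i)$ increases least. Its output is $p^{\rm d}=c/M$.

Both rules prefer the first empty index to every other empty index. So they are well defined when $n=\infty$, and they use only indices $i\le M$.

The main results of [1], Propositions 1–4 and their corollaries, are as follows.

**Theorem 1 (Böcherer–Geiger).**

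**(a)** *Among $M$-type distributions, $p^{\rm v}$ minimizes $\|p-t\|_1$ and $p^{\rm d}$ minimizes $D(p\|t)$.*

**(b)** *If $n\le M$, then*

$$
\|p^{\rm v}-t\|_1\le\frac n{2M},
\qquad
D(p^{\rm d}\|t)<\log\Bigl(1+\frac{n}{2t_nM^2}\Bigr).
$$

**(c)** *Let $n>M$. If $K$ is the support size of $p^{\rm v}$, then*

$$
\|p^{\rm v}-t\|_1\le\frac K{2M}\Bigl(1+\frac{MT_K}{K}\Bigr)^2\le\frac{2K}M .
$$

*If $K$ is the support size of $p^{\rm d}$, then*

$$
D(p^{\rm d}\|t)<\frac12\,\frac{r\log r}{r-1}\Bigl(\frac K{2M}+2T_K\Bigr),
\qquad r=\frac1{1-T_K}+\frac e{t_1}.
$$

**(d)** *As $M\to\infty$, both $\|p^{\rm v}-t\|_1$ and $D(p^{\rm d}\|t)$ tend to $0$. If $n=\infty$, the support size $K$ of either approximation satisfies $K\to\infty$ and $K/M\to0$.*

The rule of Algorithm 2 does not involve $M$. Hence (a) also says that all its intermediate allocations are optimal, which is Corollary 2 of [1].

## 2. Previous work and what is new

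**Optimality.** For finite alphabets, the two problems were treated by Reznik [3] and Böcherer [4]. They also occur in apportionment, where Algorithm 1 is the largest remainder method and Algorithm 2 is a divisor method [5, 6]. Geiger and Böcherer [2] later showed that both are instances of one greedy algorithm. Saad et al. [7] treat general $f$-divergences on finite alphabets. The simplest proof of (a) that I know is the classical Lagrange multiplier argument for marginal allocation, due to Everett [8] and Fox [9].

**Bounds and asymptotics.** Most of the work in Theorem 1 lies in (b)–(d). The only proof of these parts in full that I know is the original one. It analyses Algorithm 1 on sub-probability vectors, bounds the ratios $p^{\rm d}_i/t_i$, and applies Verdú's reverse Pinsker inequality [10]. It then studies the two supports by separate arguments. The later divergence bounds in [2] and [11] concern the opposite divergence, $D(t\|p)$.

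**What is new.** The classical argument for (a), applied to a randomly rounded competitor, also proves the error bounds. One choice of competitor for each error measure gives the following.

**Theorem 2.** *For every $M\ge1$ and every integer $k$ with $1\le k\le n$,*

$$
\|p^{\rm v}-t\|_1\le\frac k{2M}\Bigl(1+\frac{MT_k}{k}\Bigr)^2, \tag{1}
$$

$$
D(p^{\rm d}\|t)\le\log\frac1{1-T_k}+\frac1M\sum_{i=1}^k\min\Bigl\{\frac1e,\ \frac1{4Mt_i}\Bigr\}. \tag{2}
$$

*In particular,*

$$
D(p^{\rm d}\|t)\le\log\frac1{1-T_k}+\frac{k}{eM}. \tag{3}
$$

To my knowledge, (2) and (3) are new. Inequality (2) improves both divergence bounds of Theorem 1. Moreover, $k$ is now a free parameter, so convergence follows without any information about the supports. The statements about the supports then follow from convergence. This reverses the order of the argument in [1].

I claim no novelty for the lemma below, or for the proof of (a) on its own. Random rounding is also standard [12], and truncating $t$ to its first $k$ entries is an idea from [1]. The contribution is their combination into a short proof of the whole theorem.

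The only outside result used is Pinsker's inequality, $\|p-t\|_1^2\le2D(p\|t)$ [13, Lemma 11.6.1]. It is needed only for (d).

## 3. The proof

### 3.1. Greedy allocation beats random rounding

The *random rounding* of a real number $x\ge0$ with fractional part $q$ is

$$
X=\begin{cases}\lfloor x\rfloor+1&\text{with probability }q,\\ \lfloor x\rfloor&\text{with probability }1-q.\end{cases}
$$

It has mean $x$ and variance $q(1-q)\le\frac14$.

Let $f_i$ be convex functions on $[0,\infty)$ with $f_i(0)=0$. Call an allocation *greedy* if it can be built from $0$ by $M$ unit steps, each using a smallest available increment $f_i(c_i+1)-f_i(c_i)$.

**Lemma.** *Let $c$ be greedy. Let $x$ be a finitely supported vector of nonnegative reals with sum $M$, and let $X_i$ be the random rounding of $x_i$. Then*

$$
\sum_i f_i(c_i)\le\sum_i\mathbb E f_i(X_i).
$$

*In particular, taking $x$ integral, $c$ minimizes $\sum_i f_i(c_i)$ among all allocations.*

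*Proof.* Let $\lambda$ be the last increment used. By convexity, each step replaces a smallest available increment by one at least as large. So all used increments are at most $\lambda$, and all unused ones are at least $\lambda$. Adding the increments between $c_i$ and any integer $m\ge0$ gives

$$
f_i(m)-f_i(c_i)\ge\lambda(m-c_i).
$$

Put $m=X_i$, take expectations and sum over $i$. The right side becomes $\lambda(M-M)=0$. ∎

The $X_i$ need not sum to $M$, so no joint rounding scheme is required.

### 3.2. Variational distance: optimality and (1)

Take $f_i(m)=(m-Mt_i)^+$. For any allocation $c$, the numbers $c_i-Mt_i$ sum to zero, so

$$
\|c/M-t\|_1=\frac2M\sum_i f_i(c_i).
$$

The increments are

$$
f_i(m+1)-f_i(m)=\min\{1,\,(m+1-Mt_i)^+\}.
$$

They vanish for $m<\lfloor Mt_i\rfloor$, so the starting vector of Algorithm 1 is reached by greedy steps. After that, a largest deficit gives a smallest increment. Thus Algorithm 1 is greedy, and $p^{\rm v}$ is optimal.

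To prove (1), spread the tail mass *equally* over the first $k$ indices. Put $a=MT_k/k$, and let $x_i=Mt_i+a$ for $i\le k$ and $x_i=0$ otherwise. Then $\sum_i x_i=M$.

Fix $i\le k$ and let $q$ be the fractional part of $x_i$. Then $X_i-Mt_i$ equals $1+a-q$ with probability $q$, and $a-q$ otherwise. Hence

$$
\mathbb E f_i(X_i)=\begin{cases}a\cdot1&\text{if }q\le a,\\ q\,(1+a-q)&\text{if }q>a.\end{cases}
$$

Either value is a product of two numbers with sum $1+a$, so it is at most $(1+a)^2/4$. The lemma gives $\|p^{\rm v}-t\|_1\le k(1+a)^2/(2M)$, which is (1).

### 3.3. Divergence: optimality and (2)

Take $f_i(m)=m\log\frac m{Mt_i}$, so that

$$
D(c/M\,\|\,t)=\frac1M\sum_i f_i(c_i).
$$

The increments differ from those used by Algorithm 2 only by the constant $\log M$. Thus Algorithm 2 is greedy, and $p^{\rm d}$ is optimal.

To prove (2), spread the tail mass *proportionally*. Let $x_i=Mt_i/(1-T_k)$ for $i\le k$ and $x_i=0$ otherwise. Again $\sum_i x_i=M$, and the lemma gives

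$$
D(p^{\rm d}\|t)\le\log\frac1{1-T_k}+\frac1M\sum_{i=1}^k\mathbb E\Bigl[X_i\log\frac{X_i}{x_i}\Bigr].
$$

Since $\log u\le u-1$,

$$
\mathbb E\Bigl[X_i\log\frac{X_i}{x_i}\Bigr]\le\frac{\operatorname{Var}X_i}{x_i}\le\frac1{4x_i}\le\frac1{4Mt_i}.
$$

This expectation is also at most $1/e$. For $x_i\ge1$ we have just bounded it by $1/4$. For $x_i<1$ we have $X_i\in\{0,1\}$, so it equals $x_i\log(1/x_i)\le1/e$.

This proves Theorem 2 and Theorem 1(a). ∎

### 3.4. Deduction of (b), (c) and (d)

Write $d=D(p^{\rm d}\|t)$.

**Part (b).** Take $k=n$, so that $T_k=0$. Then (1) is the first claim. By (2), we have both $d\le n/(eM)<1$ and $d\le n/(4t_nM^2)$. Convexity of the exponential on $[0,1]$ now gives

$$
e^d\le1+(e-1)d<1+\frac n{2t_nM^2}.
$$

**Part (c), variational distance.** The first inequality is (1) with $k=K$. While Algorithm 1 runs, the deficits have positive sum, so each added unit goes to an index with positive deficit. Hence $c_i<Mt_i+1$ for all $i$. Summing over the $K$ support points gives $M\le M(1-T_K)+K$. Thus $MT_K\le K$, which yields the second inequality.

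**Part (c), divergence.** Let $g(u)=u\log u/(u-1)$, with $g(1)=1$. This function is increasing, being the slope of the chord of the convex function $u\log u$ between $1$ and $u$. Since $r$ exceeds both $1/(1-T_K)$ and $e$,

$$
T_K\,g(r)\ge T_K\,g\Bigl(\frac1{1-T_K}\Bigr)=\log\frac1{1-T_K},
\qquad
g(r)\ge\frac e{e-1}>\frac4e .
$$

The last inequality is $(e-2)^2>0$. So (3) with $k=K$ gives $d<g(r)\bigl(T_K+\frac K{4M}\bigr)$, as required.

**Part (d).** In (3), fix $k$ and let $M\to\infty$. Then take $k=n$ if $n$ is finite, and let $k\to\infty$ otherwise. This shows that $d\to0$. By (a) and Pinsker's inequality,

$$
\|p^{\rm v}-t\|_1\le\|p^{\rm d}-t\|_1\le\sqrt{2d}\to0 .
$$

Now let $n=\infty$, let $p$ be either approximation, and fix $j$. Since $p\to t$, eventually $p_1,\dots,p_j$ are all positive. Thus $K\to\infty$. Every nonzero entry of $p$ is at least $1/M$, so

$$
\frac KM\le\frac jM+\sum_{i>j}p_i\ \longrightarrow\ T_j\qquad(M\to\infty).
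$$

Letting $j\to\infty$ gives $K/M\to0$. This completes the proof of Theorem 1. ∎

## 4. Comparison with the earlier proof

None of the eight lemmas of [1] is invoked. The table shows what replaces each step of the earlier proof of (b)–(d).

| Claim | Proof in [1] | Proof here |
|---|---|---|
| Variational bounds | Extend Algorithm 1 to sub-probability vectors, split into cases, sort the errors, and optimize over the number of entries rounded up | One two-point expectation |
| Divergence bound, $n\le M$ | Pass through the $\chi^2$-divergence of $p^{\rm v}$ and the variational bound | One two-point expectation |
| Divergence bound, $n>M$ | Bound likelihood ratios by an exchange argument, run Algorithm 1 on an auxiliary distribution, and apply reverse Pinsker | The same expectation |
| Convergence | First determine the growth of the supports | Let $M\to\infty$ in (3) |
| Support growth | A subsequence argument for $p^{\rm v}$ and a divergent series argument for $p^{\rm d}$ | One inequality for both |

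## 5. Sharpness of the new bounds

This section is not needed for Theorem 1.

**The constant $1/e$ in (3) cannot be lowered.** Let $t$ be uniform on $n\ge M$ points and take $k=n$. An $M$-type distribution has entropy at most $\log M$. Therefore

$$
\log\frac nM\le D(p^{\rm d}\|t)\le\frac n{eM},
$$

and both sides tend to $1$ as $n/M\to e$. By contrast, the factor $g(r)$ in Theorem 1(c) exceeds $\log(e/t_1)$, so it is unbounded as $t_1\to0$.

**Theorem 2 gives the exact order for power laws.** Write $\asymp$ for equality up to positive factors bounded above and below in terms of $t$ alone.

**Corollary.** *If $n=\infty$ and $t_i\asymp i^{-1-\rho}$ with $\rho>0$, then*

$$
\|p^{\rm v}-t\|_1\asymp D(p^{\rm d}\|t)\asymp M^{-\rho/(1+\rho)}.
$$

*Proof.* For $k=\lceil M^{1/(1+\rho)}\rceil$ we have $T_k\asymp k/M\asymp M^{-\rho/(1+\rho)}$. So (1) and (3) give the upper bounds.

For the lower bounds, let $p$ be $M$-type and put $H=\sum_i(\sqrt{p_i}-\sqrt{t_i})^2$. Termwise comparison gives $H\le\|p-t\|_1$. The inequality $\log u\ge2(1-u^{-1/2})$ gives

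$$
D(p\|t)\ge2-2\sum_i\sqrt{p_it_i}=H.
$$

If $t_i\le1/(4M)$, then either $p_i=0$ or $p_i\ge4t_i$. In both cases the $i$-th term of $H$ is at least $t_i$. The sum of these $t_i$ is of order $M^{-\rho/(1+\rho)}$. ∎

The corollary covers the Yule–Simon distribution. For that distribution, Examples 4 and 6 of [1] give the weaker lower bounds of order $M^{-\rho}$ for variational distance and $M^{-2\rho}$ for divergence.
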